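\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Vinogradov-Type Bounds for Signs of Frobenius Traces]{Vinogradov-Type Bounds for the Signs of Frobenius Traces of Elliptic Curves}
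\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1$ and $E_2$ be nonisogenous elliptic curves over a number field, and let $N$ be the product of the norms of their conductors. Assume the Riemann Hypothesis for Dedekind zeta functions, a proof of which has recently been announced. We show that if the $j$-invariant of $E_1$ is fixed, then for every $E_2$ the reductions of the two curves have Frobenius traces of opposite sign over a finite field of size at most
\[ \exp\big((\log N)^{7/8+o(1)}\big). \]
The same bound holds for the first pair of Dirichlet coefficients of opposite sign. If one curve has complex multiplication, the exponent is $1/2$, uniformly in both curves. We use neither modularity nor any hypothesis on the $L$-functions of the curves.

Over $\QQ$ we also prove an unconditional result at primes. After $O_{\varepsilon,\mu}(1)$ geometric isogeny classes are discarded, any two geometrically nonisogenous non-CM curves of conductor at most $X$ have traces of opposite sign at a prime $p\le X^\varepsilon$, and the Sato-Tate angles of each curve at these primes meet every interval of measure $\mu$.
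\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and write $N_E$ for the norm of its conductor. Suppose that $\pp$ is a prime of good reduction whose norm is a rational prime $p$. By Hasse's theorem, the eigenvalues of Frobenius at $\pp$ are $\sqrt p\,e^{\pm i\theta}$ for an angle $\theta=\theta_{E,\pp}\in(0,\pi)$. This angle determines the trace of Frobenius $t_E(\pp^m)$ over $\FF_{p^m}$ and the Dirichlet coefficient $a_E(\pp^m)$ of the $L$-function of $E$:
\begin{equation}\label{eq:traces}
t_E(\pp^m):=p^m+1-\#E(\FF_{p^m})=2p^{m/2}\cos m\theta,
\qquad
a_E(\pp^m)=p^{m/2}\,\frac{\sin(m+1)\theta}{\sin\theta}.
\end{equation}
The two quantities agree when $m=1$. If $K=\QQ$ and $E$ has no complex multiplication (CM), then the angles are equidistributed for the Sato-Tate measure $\frac2\pi\sin^2\theta\,d\theta$ (see \cite{BGHT}).

Two classical problems have analogues in this setting. The least quadratic nonresidue problem corresponds to asking how soon two curves have traces of opposite sign. Linnik's problem on primes in progressions corresponds to asking how soon the angle of one curve enters a given interval. The analogue of Vinogradov's conjecture predicts that both events occur before any fixed power of the conductor is reached. We prove two results of this strength. The first allows prime powers and has no exceptions. The second is restricted to primes and allows boundedly many exceptions.

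\subsection{Traces of Opposite Sign at Prime Powers}
Let $E_1$ and $E_2$ be nonisogenous, and put $N=N_{E_1}N_{E_2}$. Serre's $\ell$-adic method (see \cite{Serre81}) produces a prime of size $O((\log N)^2)$ at which the two traces are different, under the following hypothesis.

\begin{hypothesis}[ERH]
For every number field $F$, the nontrivial zeros of the Dedekind zeta function $\zeta_F(s)$ have real part $1/2$.
\end{hypothesis}

The sign of a trace is not a congruence condition, and results on signs have relied on other $L$-functions. For non-CM curves over $\QQ$ that are not geometrically isogenous, Bucur and Kedlaya \cite{BK} found a prime $p\ll(\log N)^2(\log\log2N)^2$ with $a_{E_1}(p)a_{E_2}(p)<0$, assuming the Riemann Hypothesis for all $L(s,\Sym^iE_1\otimes\Sym^jE_2)$. For semistable curves, Chen, Park, and Swaminathan \cite{CPS} obtained $p<((32+o(1))\log N)^2$ using only $i,j\le2$. They also remarked that the $\ell$-adic method does not appear to reach this problem.

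The version in which $p$ is replaced by an integer $n$ has its own literature. See \cite{KLSW,Matomaki} for the first negative Hecke eigenvalue and for the determination of a newform by its signs, and \cite{GKP} for the first simultaneous sign change. Without a hypothesis on Rankin-Selberg $L$-functions, every bound for a general pair of curves that we know of is at least a fixed power of $N$, even when one curve is fixed.

The difference between the two kinds of hypothesis has become important. A zero-free half-plane was recently obtained for Dirichlet $L$-functions \cite{OpenAI} and then for all Dedekind zeta functions (see \cite{Liu}). Alp\"oge has announced a proof of the Riemann Hypothesis for Dirichlet $L$-functions (see the account in \cite{Sono}), and ERH is announced in \cite{ERH}. By contrast, no zero-free half-plane is known for the $L$-function of a non-CM elliptic curve \cite{Sono}. Our first theorem shows that ERH alone gives a bound of Vinogradov's strength for signs. Since the announcements are recent, we keep ERH as a stated assumption.

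For a non-CM curve $E/K$, let $\ell_0(E)\ge3$ be the least integer such that the Galois action on $E[\ell]$ has image $\GL_2(\FF_\ell)$ for all primes $\ell>\ell_0(E)$. It is finite by \cite{Serre72}.

\begin{theorem}\label{thm:main}
Assume ERH. Let $E_1$ and $E_2$ be elliptic curves over a number field $K$ that are not isogenous over $K$, and put $\cL=\log(16N_{E_1}N_{E_2})$. Then there exist a prime $\pp$ of $K$, whose norm is a rational prime $p\nmid N_{E_1}N_{E_2}$ with $p\ll_K\cL^2$, and positive integers $m,m'$ such that
\[ t_{E_1}(\pp^m)\,t_{E_2}(\pp^m)<0\qquad\text{and}\qquad a_{E_1}(\pp^{m'})\,a_{E_2}(\pp^{m'})<0, \]
and such that the following bounds hold.
\begin{enumerate}
\item If $E_1$ has CM over $\overline K$, then $m,m'\ll_K(\cL\log\cL)^{1/2}$.
\item If $E_1$ is a quadratic twist, possibly trivial, of a non-CM curve $E_0/K$, then
\[ m,m'\ll_{K,\ell_0(E_0)}\cL^{7/8}\big(\log(N_{E_0}\cL)\big)^{1/4}. \]
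\end{enumerate}
\end{theorem}

Non-CM curves with the same $j$-invariant are quadratic twists of one another. Taking $K=\QQ$ and $n=p^{m'}$, we obtain the following.

\begin{corollary}\label{cor:main}
Assume ERH, and fix $j\in\QQ$. If $E_1/\QQ$ has $j$-invariant $j$ and $E_2/\QQ$ is not $\QQ$-isogenous to $E_1$, then there is an integer $n$ coprime to $N=N_{E_1}N_{E_2}$ such that $a_{E_1}(n)a_{E_2}(n)<0$ and
\[ \log n\ll_j(\log N)^{7/8}(\log\log N)^{5/4}. \]
In particular, $n\ll_{j,\varepsilon}N^\varepsilon$ for every $\varepsilon>0$.
\end{corollary}

\begin{remark}
If $E_1/\QQ$ is semistable, then $\ell_0(E_1)\le7$ by \cite[Theorem 4]{Mazur}, so the constant in (2) is absolute when $E_0=E_1$. The bound $n\le N^{o(1)}$ then holds uniformly in the range $\log N_{E_1}\le(\log N_{E_2})^{1/2-\varepsilon}$.
\end{remark}

\begin{remark}
At one of Serre's primes the traces differ by at least $1$, so the angles differ by $\gg1/\cL$. This fact alone gives $m\ll\cL$, and then $p^m$ may exceed every power of $N$. The saving comes from the Farey fractions. The functions $\cos m\theta$ with $m\le M$ have about $M^2$ distinct zeros in $[0,\pi]$, so they separate most pairs of angles at distance $1/M^2$. The work lies in showing that few Frobenius angles fall in the long gaps between these zeros.
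\end{remark}

\subsection{Signs and Sato-Tate Angles at Primes}
For a non-CM curve $E/\QQ$ and an interval $I$ of Sato-Tate measure $\mu$, the least prime with $\theta_{E,p}\in I$ is at most a power of $N_E$, with an exponent that grows as $\mu\to0$ (see \cite{LOT,Thorner}). For semistable curves, the Riemann Hypothesis for symmetric power $L$-functions gives $p\ll\mu^{-4}\log^2(N_E/\mu)$ (see \cite{CPS}).

Linnik \cite{Linnik} proved that only $O_\varepsilon(1)$ prime moduli up to $X$ can have least quadratic nonresidue above $X^\varepsilon$. Duke and Kowalski \cite{DK} carried this circle of ideas over to elliptic curves that share their first traces. Our second theorem is the corresponding statement for signs and angles. We deduce it from the log-free zero density estimate of Thorner and Zaman \cite{TZ}, in the spirit of the applications in \cite{BTZ}.

\begin{theorem}\label{thm:primes}
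For each $\mu\in(0,1]$ there is a constant $c(\mu)$ with the following property. Let $X\ge100$ and $(\log X)^3\le y\le X$, and put $u=\log X/\log y$. Then one can discard at most $(2u)^{c(\mu)u}$ $\overline\QQ$-isogeny classes so that the remaining non-CM elliptic curves over $\QQ$ of conductor at most $X$ satisfy both of the following.
\begin{enumerate}
\item Any two of them, $E_1$ and $E_2$, that are not $\overline\QQ$-isogenous have $a_{E_1}(p)a_{E_2}(p)<0$ at some prime $p\le y$ with $p\nmid N_{E_1}N_{E_2}$.
\item For each such curve $E$ and each interval $I\subset[0,\pi]$ of Sato-Tate measure at least $\mu$, there is a prime $p\le y$ with $p\nmid N_E$ and $\theta_{E,p}\in I$.
\end{enumerate}
\end{theorem}

This theorem is unconditional. For $y=X^\varepsilon$ it discards $O_{\varepsilon,\mu}(1)$ classes, and for $y=(\log X)^A$ with fixed $A\ge3$ it discards $X^{O_\mu(1/A)}$ classes. We do not prove the bound $N^\varepsilon$ at primes for every curve. That problem remains open, and so does the prime power version for two arbitrary non-CM curves of comparable conductor.

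The paper proceeds as follows. Section~\ref{sec:L} collects the estimates for sums over primes that we need. Section~\ref{sec:ideas} reduces Theorem~\ref{thm:main} to a bound for the primes whose angle is close to a rational multiple of $\pi$, and Section~\ref{sec:estimates} proves that bound. Section~\ref{sec:primes} contains the proof of Theorem~\ref{thm:primes}. Appendix~\ref{app} discusses the exponents and the limits of the method.

\section{$L$-Functions and Sums over Primes}\label{sec:L}

The first half of this section is used for Theorem~\ref{thm:main}, and the second half for Theorem~\ref{thm:primes}.

\subsection{Properties of Artin $L$-Functions}
Fix a smooth function $w:\RR\to[0,2]$ supported in $[1,2]$ with $\int w=1$, and let $\widetilde w(s)=\int w(v)v^{s-1}\,dv$. For a positive integer $B$, let $\cP_B$ be the set of primes $\pp$ of $K$ whose norm $p$ is a rational prime not dividing $B$. Given $x\ge3$, we assign to such a prime the \emph{weight}
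\[ \omega(\pp):=w(p/x)\log p. \]
The weight of a set of primes is the sum of the weights of its members. We write $\sigma_\pp$ for a Frobenius element at $\pp$.

\begin{lemma}\label{lem:ERH}
Assume ERH. Let $F/K$ be a finite Galois extension with group $G$, unramified outside the primes dividing $B\ge2$. Let $\chi$ be a one-dimensional character of a subgroup $H\subset G$, and let $\psi=\Ind_H^G\chi$. Then for $t\in\RR$,
\[ \sum_{\pp\in\cP_B}\omega(\pp)\psi(\sigma_\pp)p^{-it}
=e_\chi\widetilde w(1-it)x^{1-it}+O_K\Big(\psi(1)\sqrt x\log\big(B|G|(|t|+2)\big)\Big), \]
where $e_\chi=1$ if $\chi$ is trivial and $e_\chi=0$ otherwise.
\end{lemma}

\begin{proof}
The Artin $L$-function $L(s,\psi)$ is a Hecke $L$-function over $F^H$. It is a factor of the Dedekind zeta function of $F^{\ker\chi}$, and the other factors are holomorphic away from $s=1$. Hence its nontrivial zeros $\rho$ have real part $1/2$. Its degree over $\QQ$ is $d=[K:\QQ]\psi(1)$. By \cite[Proposition 2.5]{MMS}, its conductor $\mathcal C$ satisfies $\log\mathcal C\ll_K\psi(1)\log(B|G|)$.

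Write $-\frac{L'}{L}(s,\psi)=\sum_n\Lambda_\psi(n)n^{-s}$. Mellin inversion and a shift of the contour to $\Re s=-1/2$ give
\[ \sum_n\Lambda_\psi(n)n^{-it}w(n/x)=e_\chi\widetilde w(1-it)x^{1-it}-\sum_\rho\widetilde w(\rho-it)x^{\rho-it}+O\big(\log\mathcal C+d\log(|t|+2)\big). \]
There are $O(\log\mathcal C+d\log(|v|+2))$ zeros with ordinate in $[v,v+1]$ (see \cite[Proposition 5.7]{IK}), and $\widetilde w$ decays rapidly on vertical lines. So the sum over $\rho$ is within the stated error. Since $|\Lambda_\psi(n)|\le d\Lambda(n)$, proper prime powers contribute $O(d\sqrt x)$ and primes dividing $B$ contribute $O(d\log B)$. The remaining terms form the sum in the lemma.
\end{proof}

In particular, if $f$ is the permutation character of a $G$-set with $s$ elements and $r$ orbits, then
\begin{equation}\label{eq:perm}
\sum_{\pp\in\cP_B}\omega(\pp)f(\sigma_\pp)=rx+O_K\big(s\sqrt x\log(B|G|)\big).
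\end{equation}

\subsection{Properties of Automorphic $L$-Functions}\label{sec:aut}
Fix an integer $k_0\ge1$. Implied constants in this subsection may depend on $k_0$. For a non-CM curve $E/\QQ$, let $\Pi_E$ be the associated unitary cuspidal representation of $\GL_2$ (see \cite{BCDT}). Let $\mathfrak F$ be the set of representations
\[ \Sym^k\Pi_E\quad(1\le k\le k_0)\qquad\text{and}\qquad\Pi_{E_1}\boxtimes\Pi_{E_2}, \]
where $E,E_1,E_2$ are non-CM curves of conductor at most $X$, and $E_1,E_2$ are not $\overline\QQ$-isogenous. We use the following facts.

\begin{enumerate}
\item Each $\Pi\in\mathfrak F$ is cuspidal automorphic, by Newton and Thorne \cite{NT} and Ramakrishnan \cite[Theorem M]{Ram}. Thus $L(s,\Pi)$ is entire. Its analytic conductor is at most $X^{O(1)}$, and its parameters at infinity lie in $\frac12\ZZ_{\ge0}$. The coefficients $\Lambda_\Pi(n)$ of $-\frac{L'}{L}(s,\Pi)$ satisfy $\Lambda_\Pi(n)\ll\Lambda(n)$.

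\item There is a constant $c_1=c_1(k_0)$ such that for all $\sigma\le1$,
\begin{equation}\label{eq:density}
\sum_{\Pi\in\mathfrak F}\#\{\text{nontrivial zeros }\beta+i\gamma\text{ of }L(s,\Pi):\beta\ge\sigma,\ |\gamma|\le X\}\ll X^{c_1(1-\sigma)}.
\end{equation}
This follows from the log-free zero density estimate of \cite{TZ}, together with the polynomial bound in \cite{BTZ} for the number of cuspidal representations of bounded analytic conductor. The range $\sigma<1/2$ follows from $\sigma=1/2$ by the functional equation.

\item Each $\Pi\in\mathfrak F$ determines the $\overline\QQ$-isogeny class of $E$, or the unordered pair of classes of $E_1$ and $E_2$. Indeed, $\Pi$ determines the corresponding semisimple $\ell$-adic representation. For $r$ non-CM curves in distinct $\overline\QQ$-isogeny classes, the Zariski closure of the image of any open subgroup of $\Gal(\overline\QQ/\QQ)$ contains $\SL_2^r$, by \cite{Serre72,Faltings} and Goursat's lemma. The classes in question are those whose factor $\SL_2$ acts nontrivially.
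\end{enumerate}

Fix a smooth function $g\ge0$ supported in $[1/2,1]$ with $\int g=1$. With $X,y,u$ as in Theorem~\ref{thm:primes}, put
\[ S(\Pi):=\frac1{\log y}\sum_n\frac{\Lambda_\Pi(n)}{n}\,g\Big(\frac{\log n}{\log y}\Big). \]

\begin{lemma}\label{lem:few}
Let $0<\eta<1$. If $X$ is sufficiently large in terms of $k_0$ and $\eta$, then $|S(\Pi)|\le\eta$ for all but at most $(2u)^{c_2u}$ members $\Pi$ of $\mathfrak F$, where $c_2=c_2(k_0,\eta)$.
\end{lemma}

\begin{proof}
Let $\widehat g(v)=\int g(r)e^{rv}\,dr$. For $\Re v\le0$, integration by parts gives $\widehat g(v)\ll e^{\Re v/2}(1+|v|)^{-3}$. For a nontrivial zero $\rho$ of $L(s,\Pi)$, put $v_\rho=(\rho-1)\log y$. Shifting the contour to $\Re s=-1/4$, we find that
\[ S(\Pi)=\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(s,\Pi)\,\widehat g\big((s-1)\log y\big)\,ds=-\sum_\rho\widehat g(v_\rho)+O\Big(\frac{\log X}{\sqrt y}\Big). \]
The error term is $O((\log X)^{-1/2})$.

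For $0<r\le1$, the partial fraction expansion of $L'/L$ (see \cite[Theorem 5.6]{IK}) gives
\[ \sum_\rho\Re\frac1{1+r-\rho}\ll\frac1r+\log X. \]
All terms are positive, and a zero with $|\rho-1|\le r$ contributes at least $1/(4r)$. So there are $O(1+r\log X)$ such zeros. For $r\ge1$ there are $O(r\log(Xr))$. It follows that $O(uV^2)$ zeros have $|v_\rho|\le V$, for every $V\ge1$. Hence $\sum_\rho(1+|v_\rho|)^{-3}\ll u$, and the zeros with $|\gamma|>X$ contribute $O(u/X)$ to this sum.

Suppose that $L(s,\Pi)$ has no nontrivial zero with $\beta\ge1-A/\log y$ and $|\gamma|\le X$. Then
\[ S(\Pi)\ll ue^{-A/2}+(\log X)^{-1/2}. \]
Choose $A=2\log(Cu/\eta)$ with $C=C(k_0)$ large. Then $|S(\Pi)|\le\eta$ for large $X$. By \eqref{eq:density}, the number of $\Pi$ having such a zero is $O(e^{c_1uA})$, which proves the lemma.
\end{proof}

\section{Main Ideas for the Proof of Theorem~\ref{thm:main}}\label{sec:ideas}

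We assume ERH in this section and the next. Let $E_1$ and $E_2$ be nonisogenous over $K$. Let $N$ be a positive integer such that both curves have good reduction at all primes not dividing $N$, and put $\cL=\log(16N)$.

\subsection{Primes at Which the Traces Differ}
We need Serre's bound in a form that supplies a positive proportion of the primes. The argument is the Faltings-Serre method.

\begin{lemma}\label{lem:differ}
There is a constant $C_K\ge1$ such that for $x\ge C_K\cL^2$, the set of $\pp\in\cP_N$ with $a_{E_1}(\pp)\ne a_{E_2}(\pp)$ has weight at least $x/300$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\ZZ_2$-span of the image of $\Gal(\overline K/K)$ in $M_2(\ZZ_2)\times M_2(\ZZ_2)$, under the action on the two $2$-adic Tate modules. It is a ring, and it is free of rank at most $8$. The linear form $\tau(A_1,A_2)=\tr A_1-\tr A_2$ is nonzero on $\mathcal R$, by the semisimplicity and isogeny theorems of Faltings \cite{Faltings}. Write $\tau(\mathcal R)=2^e\ZZ_2$.

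The image $G$ of $\Gal(\overline K/K)$ in $(\mathcal R/2\mathcal R)^\times$ has order at most $256$. It is the Galois group of an extension unramified outside $2N$. The function $2^{-e}\tau\bmod2$ is a class function on $G$, and it is not identically zero because $G$ spans $\mathcal R/2\mathcal R$. Choose a conjugacy class $C$ on which it is nonzero. If $\sigma_\pp\in C$, then $a_{E_1}(\pp)\ne a_{E_2}(\pp)$.

Take $h\in C$ and $H=\langle h\rangle$. The indicator function of $C$ is $\frac{|C|}{|G|}\sum_\chi\overline{\chi(h)}\Ind_H^G\chi$, where $\chi$ runs over the characters of $H$. By Lemma~\ref{lem:ERH}, the primes with $\sigma_\pp\in C$ have weight at least $x/256-O_K(\sqrt x\,\cL)$.
\end{proof}

\subsection{Separating Two Angles}
If $p\ge5$, then $\theta_{E,\pp}/\pi$ is either irrational or equal to $1/2$. Indeed, if it is rational, then $a_E(\pp)^2/p=4\cos^2\theta_{E,\pp}$ is an algebraic integer. So $p$ divides $a_E(\pp)$, and Hasse's bound forces $a_E(\pp)=0$.

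In the next two lemmas, $\phi_1$ and $\phi_2$ are distinct numbers in $(0,1)$, each irrational or equal to $1/2$. We put $\delta=|\phi_1-\phi_2|$ and fix $\kappa\in\{0,1/2\}$. We say that a positive integer $m$ \emph{separates} $\phi_1$ and $\phi_2$ if
\[ \sin\pi(m\phi_1+\kappa)\cdot\sin\pi(m\phi_2+\kappa)<0. \]
The first lemma applies to all such pairs.

\begin{lemma}\label{lem:coarse}
Some positive integer $m\le2/\delta$ separates $\phi_1$ and $\phi_2$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa=1/2$. Put $b_m=\cos\pi m\phi_1\cos\pi m\phi_2$ and $D=\lfloor2/\delta\rfloor+1$. We average over $|m|<D$ with the Fej\'er weights $(D-|m|)/D^2$, which sum to $1$. The average of $\cos\pi mv$ is
\[ \left(\frac{\sin(\pi Dv/2)}{D\sin(\pi v/2)}\right)^2. \]
This is nonnegative, and it is at most $(D\delta)^{-2}<1/4$ if $v$ has distance at least $\delta$ from $2\ZZ$. Both $\phi_1-\phi_2$ and $\phi_1+\phi_2$ have this property, so the average of $b_m$ is less than $1/4$. On the other hand,
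\[ b_m^2=\tfrac14(1+\cos2\pi m\phi_1)(1+\cos2\pi m\phi_2) \]
is $1/4$ plus a positive combination of cosines, so its average is at least $1/4$. If every $b_m$ were nonnegative, we would have $b_m^2\le b_m$, a contradiction. Since $b_0=1$ and $b_{-m}=b_m$, the lemma follows in this case.

Now let $\kappa=0$. If one of the $\phi_i$ is $1/2$, then $\delta<1/2$, and for odd $m$ the product of the sines equals $\cos\pi m\delta$. The interval $(1/(2\delta),3/(2\delta))$ has length greater than $2$, and any odd integer in it separates.

If both $\phi_i$ are irrational, let $m$ be the least positive integer such that an integer lies between $m\phi_1$ and $m\phi_2$. Then $m\le1/\delta+1\le2/\delta$. Suppose that two integers $r$ and $r+1$ lie between them. Then $0<r<m-1$, so $r/m<r/(m-1)<(r+1)/m$, contrary to the minimality of $m$. Thus exactly one integer lies between them, and $m$ separates.
\end{proof}

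The second lemma does better when $\phi_1$ is not close to a fraction with small denominator. We write $\|v\|$ for the distance from $v$ to the nearest integer.

\begin{lemma}\label{lem:fine}
Let $M$ be a positive integer, and let $0<\Delta\le\delta$. Suppose that $\|q\phi_1\|>1/M$ for all integers $1\le q\le3/(M\Delta)$. Then some positive integer $m\le4M$ separates $\phi_1$ and $\phi_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coarse}, we may assume that $\delta<1/(2M)$. By Dirichlet's approximation theorem, there is a reduced fraction $r/q$ with $1\le q\le M$ and $|q\phi_1-r|\le1/M$. The hypothesis forces $M\Delta>3/q$.

Let $J=(-M\Delta,0)$ if $\phi_2>\phi_1$, and let $J=(0,M\Delta)$ otherwise. As $i$ runs over $0,\dots,q-1$, the numbers $M\phi_1+\kappa+ir/q$ are equally spaced modulo $1$, with spacing $1/q$. Hence one of them lies in $J$ modulo $1$, at distance more than $1/q$ from both endpoints. For this $i$ we have
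\[ |i\phi_1-ir/q|<1/M\le1/q. \]
Thus $m=M+i$ satisfies $m\phi_1+\kappa\in k+J$ for some integer $k$. Since $M\le m<2M$, we also have $M\Delta\le m\delta<1$. Therefore one of $m\phi_1+\kappa$ and $m\phi_2+\kappa$ lies in $(k-1,k)$ and the other lies in $(k,k+1)$. So $m$ separates.
\end{proof}

\subsection{Reducing to the Major Primes}
From now on we take $x=C_K\cL^2$, except in Proposition~\ref{prop:spread}, where $x$ is arbitrary. Given a positive integer $M$, put
\[ Q:=27\sqrt x/M. \]
Call a prime $\pp\in\cP_N$ \emph{major} if there are integers $1\le q\le Q$ and $0\le r\le q$ with
\begin{equation}\label{eq:major}
\Big|\theta_{E_1,\pp}-\frac{\pi r}{q}\Big|\le\frac{\pi}{qM}.
\end{equation}
Let $W(M)$ be the weight of the set of major primes. Note that \eqref{eq:major} does not involve the traces of $E_2$.

\begin{proposition}\label{prop:reduce}
If $W(M)<x/300$, then there exist $\pp\in\cP_N$ with $p\le2x$ and positive integers $m,m'\le4M$ such that $t_{E_1}(\pp^m)t_{E_2}(\pp^m)<0$ and $a_{E_1}(\pp^{m'})a_{E_2}(\pp^{m'})<0$.
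\end{proposition}

\begin{proof}
By Lemma~\ref{lem:differ}, some prime $\pp\in\cP_N$ with $x\le p\le2x$ is not major and has $a_{E_1}(\pp)\ne a_{E_2}(\pp)$. Here $p\ge x>5$. Put $\phi_i=\theta_{E_i,\pp}/\pi$. The traces are integers, so
\[ 1\le|a_{E_1}(\pp)-a_{E_2}(\pp)|\le2\pi\sqrt{2x}\,|\phi_1-\phi_2|. \]
Thus Lemma~\ref{lem:fine} applies with $\Delta=1/(9\sqrt x)$, for which $3/(M\Delta)=Q$. By \eqref{eq:traces}, the choice $\kappa=1/2$ gives the required $m$. For $\kappa=0$, a separating integer is at least $2$, since both $\sin\pi\phi_i$ are positive. Subtracting $1$ from it gives $m'$.
\end{proof}

\section{Estimates for Theorem~\ref{thm:main}}\label{sec:estimates}

It remains to show that $W(M)<x/300$ for a value of $M$ much smaller than $\sqrt x$. We take $N=N_{E_1}N_{E_2}$ throughout.

\subsection{Curves with Complex Multiplication}
Suppose that $E_1$ has CM by an order in the imaginary quadratic field $k$, and put $K'=Kk$. The class number of $k$ is at most $[K:\QQ]$, so there are only finitely many possibilities for $K'$ when $K$ is given.

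The curves remain nonisogenous over $K'$. To see this when $K'\ne K$, note that $\operatorname{Hom}_{K'}(E_1,E_2)\otimes\QQ$ is a $k$-vector space with a semilinear action of $\Gal(K'/K)=\Gal(k/\QQ)$. If it were nonzero, it would have a nonzero invariant element. Moreover, a prime of $K'$ of prime norm has the same residue field as the prime of $K$ below it. We may therefore replace $K$ by $K'$, keeping the same $N$.

The Frobenius endomorphism at $\pp\in\cP_N$ now commutes with the action of $k$, and hence belongs to $k$. It follows that $\sqrt p\,e^{i\theta_{E_1,\pp}}$ lies in the lattice $\mathcal O_k\subset\mathbb C$. Each lattice point arises from at most $[K:\QQ]$ primes. If $p\le2x$ and \eqref{eq:major} holds, then this point lies in a sector of radius $\sqrt{2x}$ and angle $2\pi/(qM)$. Distinct points of $\mathcal O_k$ have distance at least $1$, so the sector contains $O\big(\sqrt x\,(1+\sqrt x/(qM))\big)$ of them. Consequently
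\[ W(M)\ll_K\sqrt x\log x\sum_{q\le Q}(q+1)\Big(1+\frac{\sqrt x}{qM}\Big)\ll_K\frac{x^{3/2}\log x}{M^2}. \]
We may take $M$ to be a large constant multiple of $x^{1/4}(\log x)^{1/2}$. Proposition~\ref{prop:reduce} then gives part (1) of Theorem~\ref{thm:main}.

\subsection{Curves without Complex Multiplication}
Condition \eqref{eq:major} confines the trace to a small set of integers, and this set changes each time $\sqrt p$ increases by about $1$. We therefore study the traces modulo an auxiliary prime $\ell$, in intervals of length about $\sqrt x$. ERH says nothing useful about one such interval, but it does control the mean square over all of them. The use of Borel subgroups follows Murty, Murty, and Saradha \cite{MMS}. Chebotarev conditions were combined with the distribution of $2\sqrt p$ by Malik and Prabhu \cite{MP}, in their work on extremal primes.

\begin{proposition}\label{prop:spread}
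Let $E_0/K$ be a non-CM elliptic curve, and let $0<\eta<1$. There are constants $c=c(K,\eta)>0$ and $z_0=z_0(K,\ell_0(E_0),\eta)\ge1$ with the following property. Let $x\ge3$, put
\[ \cL_0:=\log(N_{E_0}x)\qquad\text{and}\qquad z:=x^{1/8}\cL_0^{-1/2}, \]
and suppose that $z\ge z_0$. For each integer $\nu$, let $S_\nu$ be any set of at most $cz$ integers. Then the set of $\pp\in\cP_{N_{E_0}}$ with $a_{E_0}(\pp)\in S_{\lfloor\sqrt p\rfloor}$ has weight at most $\eta x$.
\end{proposition}

\begin{proof}
Let $R=\lceil3/\eta\rceil$. If $z_0$ is large, then we can choose $R$ distinct primes $\ell_1,\dots,\ell_R$ in $(z,2z]$, all larger than $\ell_0(E_0)$. They are smaller than $x$, so no prime of positive weight lies above them. All sums over $\pp$ below are over $\cP_{N_{E_0}}$, and implied constants depend only on $K$.

\emph{Step 1: most primes fix a line modulo some $\ell_i$.}
Let $f_i(\pp)$ be the number of lines in $E_0[\ell_i]$ that are stable under $\sigma_\pp$. The Galois group has one orbit on the lines of $E_0[\ell_i]$, and two orbits on ordered pairs of such lines.

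For $\ell_i>\ell_j$, it has one orbit on pairs consisting of a line of $E_0[\ell_i]$ and a line of $E_0[\ell_j]$. Indeed, $\ell_i>\ell_j+1$ does not divide $|\GL_2(\FF_{\ell_j})|$. So the elements acting trivially on $E_0[\ell_j]$ map onto a normal subgroup of $\GL_2(\FF_{\ell_i})$ whose order is divisible by $\ell_i$. Such a subgroup contains all unipotent elements, and hence contains $\SL_2(\FF_{\ell_i})$.

Since $z^2\sqrt x\,\cL_0=x^{3/4}$, formula \eqref{eq:perm} now gives
\[ \sum_\pp\omega(\pp)\Big(\sum_{i=1}^R\big(f_i(\pp)-1\big)\Big)^2=Rx+O(R^2x^{3/4}). \]
The primes with $f_1(\pp)=\dots=f_R(\pp)=0$ therefore have weight at most $x/R+O(x^{3/4})$. As $x\ge z_0^8$, this is at most $\eta x/2$ when $z_0$ is large.

\emph{Step 2: a mean square bound.}
Fix $\ell\in\{\ell_1,\dots,\ell_R\}$. For $\alpha,\beta\in\FF_\ell^\times$, let $n_\pp(\alpha,\beta)$ be the number of $\sigma_\pp$-stable lines in $E_0[\ell]$ such that $\sigma_\pp$ acts by $\alpha$ on the line and by $\beta$ on the quotient. Define
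\[ A(\nu,\alpha,\beta):=\sum_{\lfloor\sqrt p\rfloor=\nu}\omega(\pp)\,n_\pp(\alpha,\beta). \]
We claim that
\begin{equation}\label{eq:energy}
\sum_{\nu,\alpha,\beta}A(\nu,\alpha,\beta)^2\ll x^{3/2}z^{-2}.
\end{equation}

A pair $\chi=(\chi_1,\chi_2)$ of characters of $\FF_\ell^\times$ defines a character of the Borel subgroup of $\GL_2(\FF_\ell)$. The induced character $\psi_\chi$ has degree $\ell+1$, and
\[ \psi_\chi(\sigma_\pp)=\sum_{\alpha,\beta}n_\pp(\alpha,\beta)\chi_1(\alpha)\chi_2(\beta). \]
By orthogonality, for any two primes $\pp$ and $\pp'$,
\begin{equation}\label{eq:orth}
0\le\sum_{\alpha,\beta}n_\pp(\alpha,\beta)n_{\pp'}(\alpha,\beta)=\frac1{(\ell-1)^2}\sum_\chi\psi_\chi(\sigma_\pp)\overline{\psi_\chi(\sigma_{\pp'})}.
\end{equation}
Put $T=\sqrt x$, and consider the nonnegative kernel
\[ \Phi(v):=\frac1T\int_{-T}^T\Big(1-\frac{|t|}{T}\Big)e^{-itv}\,dt=\left(\frac{\sin(Tv/2)}{Tv/2}\right)^2. \]
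If $p,p'\ge x$ and $\lfloor\sqrt p\rfloor=\lfloor\sqrt{p'}\rfloor$, then $|\log(p/p')|\le2/T$, and so $\Phi(\log(p/p'))\ge\sin^21>1/2$.

Expand the square in \eqref{eq:energy}, and bound the indicator of $\lfloor\sqrt p\rfloor=\lfloor\sqrt{p'}\rfloor$ by $2\Phi(\log(p/p'))$. Using \eqref{eq:orth}, we obtain
\[ \sum_{\nu,\alpha,\beta}A(\nu,\alpha,\beta)^2\le\frac{2}{T(\ell-1)^2}\sum_\chi\int_{-T}^T\Big|\sum_\pp\omega(\pp)\psi_\chi(\sigma_\pp)p^{-it}\Big|^2dt. \]
By Lemma~\ref{lem:ERH}, the inner sum is $O(\ell\sqrt x\,\cL_0)$, apart from the term $\widetilde w(1-it)x^{1-it}$ that occurs when $\chi$ is trivial. Since $\widetilde w(1-it)$ is square integrable, the right-hand side is
\[ \ll\frac{x^2}{T\ell^2}+\ell^2x\cL_0^2. \]
We have $z<\ell\le2z$ and $z^4\cL_0^2=\sqrt x$, so \eqref{eq:energy} follows.

\emph{Step 3: conclusion.}
Suppose that $\sigma_\pp$ fixes a line in $E_0[\ell]$, and that $a_{E_0}(\pp)\in S_\nu$ with $\nu=\lfloor\sqrt p\rfloor$. Then $n_\pp(\alpha,\beta)\ge1$ for some $\alpha,\beta$ such that $\alpha+\beta$ lies in the reduction of $S_\nu$ modulo $\ell$. Only $O(\sqrt x)$ values of $\nu$ occur, so there are $O(cz^2\sqrt x)$ such triples $(\nu,\alpha,\beta)$. By the Cauchy-Schwarz inequality and \eqref{eq:energy}, these primes have weight
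\[ \ll(cz^2\sqrt x)^{1/2}(x^{3/2}z^{-2})^{1/2}=c^{1/2}x. \]
Summing over the $R$ choices of $\ell$ gives $O(Rc^{1/2}x)$, which is at most $\eta x/2$ if $c$ is small enough. Together with Step 1, this proves the proposition.
\end{proof}

\subsection{The Choice of $M$}
Let $E_1$ be a quadratic twist of the non-CM curve $E_0$, and return to $x=C_K\cL^2$. Let $c,z_0,\cL_0,z$ be as in Proposition~\ref{prop:spread}, with $\eta=1/1000$. We will find $M$ such that
\begin{equation}\label{eq:goal}
W(M)<x/300\qquad\text{and}\qquad M\ll_{K,\ell_0(E_0)}\sqrt{x/z}=x^{7/16}\cL_0^{1/4}.
\end{equation}
If $z<z_0$, take $M=\lceil28\sqrt x\rceil$. Then $Q<1$, no prime is major, and \eqref{eq:goal} holds.

Suppose now that $z\ge z_0$, and take $M=\big\lceil27\sqrt{12x/(cz)}\big\rceil$, so that $12Q^2\le cz$. Let $S_\nu$ be the set of integers $a$ such that
\[ \Big|a-2\nu\cos\frac{\pi r}{q}\Big|\le2+\frac{Q}{3q} \]
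for some integers $1\le q\le Q$ and $0\le r\le q$. Replacing $r$ by $q-r$ shows that $S_\nu=-S_\nu$. Also,
\[ |S_\nu|\le\sum_{q\le Q}2q\Big(5+\frac Qq\Big)\le12Q^2\le cz. \]

Let $\pp$ be a major prime with $p\le2x$, and put $\nu=\lfloor\sqrt p\rfloor$. By \eqref{eq:major},
\[ \Big|a_{E_1}(\pp)-2\nu\cos\frac{\pi r}{q}\Big|\le2(\sqrt p-\nu)+\frac{2\pi\sqrt{2x}}{qM}\le2+\frac{Q}{3q}. \]
Thus $a_{E_1}(\pp)\in S_\nu$. If $p\nmid N_{E_0}$, then $a_{E_0}(\pp)=\pm a_{E_1}(\pp)$ also lies in $S_\nu$. By Proposition~\ref{prop:spread}, these primes have weight at most $x/1000$.

The primes with $p\mid N_{E_0}$ have weight $O_K(\cL_0)=O_K(x^{1/4})$, because $z\ge1$. This is also at most $x/1000$, provided that $z_0$ was chosen large enough. Hence $W(M)\le x/500$, and \eqref{eq:goal} holds in this case too.

Since $x=C_K\cL^2$ and $\cL_0\ll_K\log(N_{E_0}\cL)$, part (2) of Theorem~\ref{thm:main} follows from \eqref{eq:goal} and Proposition~\ref{prop:reduce}. \qed

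\section{Proof of Theorem~\ref{thm:primes}}\label{sec:primes}

No unproved hypothesis is used in this section. There are only finitely many elliptic curves of bounded conductor. So, after enlarging $c(\mu)$, we may assume that $X$ is large in terms of $\mu$. Write $\lambda_E(p)=2\cos\theta_{E,p}$, and regard the Sato-Tate measure as the measure $\frac1{2\pi}\sqrt{4-\lambda^2}\,d\lambda$ on $[-2,2]$. We denote the integral of a polynomial $P$ against it by $\overline P$.

\subsection{Choosing the Polynomials}
The interval $[-1/2,1/2]$ has measure at most $1/\pi<1/3$. By the Weierstrass approximation theorem, there is a polynomial $P_0$ that majorizes its indicator function on $[-2,2]$ and has $\overline{P_0}\le1/3$. For $\lambda_1,\lambda_2\in[-2,2]$ we then have
\begin{equation}\label{eq:pointwise}
|\lambda_1\lambda_2|\ge\tfrac14\big(1-P_0(\lambda_1)-P_0(\lambda_2)\big).
\end{equation}

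Next, divide $[-2,2]$ into $h=\lceil2/\mu\rceil$ intervals of equal measure, with interiors $J_1,\dots,J_h$. Each has measure between $\mu/3$ and $\mu/2$. So every interval of measure at least $\mu$ contains some $J_i$. For each $i$, choose a polynomial $P_i$ that minorizes the indicator function of $J_i$ on $[-2,2]$ and has $\overline{P_i}\ge\mu/4$. Let $k_0$ be the largest degree among $P_0,\dots,P_h$. These choices depend only on $\mu$.

\subsection{Discarding the Exceptional Classes}
Let $\eta>0$ be small in terms of $\mu$, and form the family $\mathfrak F$ of Section~\ref{sec:aut}. Each $\Pi\in\mathfrak F$ with $|S(\Pi)|>\eta$ determines one or two $\overline\QQ$-isogeny classes, and we discard them. By Lemma~\ref{lem:few}, at most $2(2u)^{c_2u}$ classes are discarded.

For a positive integer $B\le X^2$ and a function $f$ on the primes not dividing $B$, put
\[ \langle f\rangle_B:=\frac1{\log y}\sum_{p\nmid B}\frac{\log p}{p}\,g\Big(\frac{\log p}{\log y}\Big)f(p). \]
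Only integers $n\ge\sqrt y$ occur in $S(\Pi)$. So the primes dividing $B$ contribute $O_\mu(\log X/\sqrt y)$ to it, and proper prime powers contribute $O_\mu(y^{-1/4})$. Both errors are $o(1)$ as $X\to\infty$, uniformly in $y$. In the same way, the prime number theorem gives $\langle1\rangle_B=1+o(1)$.

For $p\nmid N_E$, we have $\Lambda_{\Sym^k\Pi_E}(p)=U_k(\lambda_E(p)/2)\log p$, where $U_k$ is the Chebyshev polynomial of the second kind. The polynomials $U_k(\lambda/2)$ are orthonormal for the Sato-Tate measure. Expanding $P_i$ in this basis, we see that if $E$ has not been discarded and $N_E\mid B$, then
\begin{equation}\label{eq:mean}
\langle P_i(\lambda_E)\rangle_B=\overline{P_i}+O_\mu(\eta)+o(1)\qquad(0\le i\le h).
\end{equation}

\subsection{The Final Estimate}
Take $B=N_E$. If $\eta$ is small and $X$ is large, then \eqref{eq:mean} is positive for $1\le i\le h$. So each $J_i$ contains $\lambda_E(p)$ for some prime $p\le y$ with $p\nmid N_E$. This proves part (2).

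Now let $E_1$ and $E_2$ be two remaining curves that are not $\overline\QQ$-isogenous, and take $B=N_{E_1}N_{E_2}$. Since their classes were not discarded, $|S(\Pi_{E_1}\boxtimes\Pi_{E_2})|\le\eta$. Hence
\[ \langle\lambda_{E_1}\lambda_{E_2}\rangle_B\le\eta+o(1). \]
If $\lambda_{E_1}(p)\lambda_{E_2}(p)\ge0$ for all $p\le y$ not dividing $B$, then \eqref{eq:pointwise} and \eqref{eq:mean} would give
\[ \langle\lambda_{E_1}\lambda_{E_2}\rangle_B\ge\tfrac1{12}-O_\mu(\eta)-o(1). \]
These bounds are incompatible for small $\eta$ and large $X$. This proves part (1). \qed

\appendix

\section{Notes on the Exponents}\label{app}

\emph{The exponent $1/2$.} At a prime of size $\cL^2$, integrality separates two distinct angles only by about $1/\cL$. The functions $\cos m\theta$ with $m\le M$ have $O(M^2)$ zeros in $[0,\pi]$. So $M$ must be at least of order $\cL^{1/2}$ before a typical interval of length $1/\cL$ contains one of them. Part (1) of Theorem~\ref{thm:main} reaches this limit up to a factor $(\log\cL)^{1/2}$. Its proof uses ERH only in Lemma~\ref{lem:differ}, for extensions of bounded degree.

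\emph{The exponent $7/8$.} For a major prime, the trace is confined to about $Q^2\asymp x/M^2$ integers. Proposition~\ref{prop:spread} treats sets of size $x^{1/8-o(1)}$ when $E_0$ is fixed, which leads to $M=x^{7/16+o(1)}$. The same proposition for sets of size $x^\vartheta$, with $\vartheta<1/2$, would give $M\ll\cL^{1-\vartheta}$.

\emph{The dependence on $E_0$.} Some hypothesis is needed in Lemma~\ref{lem:fine}. If $\phi_1$ and $\phi_2$ both lie in $(1/2,\,1/2+1/(2M))$, then no $m\le M$ separates them. To treat two arbitrary curves by this method, one would have to exclude such behavior at primes of size $(\log N)^2$. Proposition~\ref{prop:spread} does so only when $\log N_{E_0}$ is somewhat smaller than $(\log N)^{1/2}$.

\begin{thebibliography}{99}

\bibitem{BGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris, and R.~Taylor, \emph{A family of Calabi-Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

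\bibitem{BCDT} C.~Breuil, B.~Conrad, F.~Diamond, and R.~Taylor, \emph{On the modularity of elliptic curves over $\QQ$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{BTZ} F.~Brumley, J.~Thorner, and A.~Zaman, \emph{Zeros of Rankin-Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem{BK} A.~Bucur and K.~S. Kedlaya, \emph{An application of the effective Sato-Tate conjecture}, Contemp. Math. \textbf{663} (2016).

\bibitem{CPS} E.~Chen, P.~S. Park, and A.~A. Swaminathan, \emph{Elliptic curve variants of the least quadratic nonresidue problem and Linnik's theorem}, arXiv:1507.07122.

\bibitem{DK} W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000).

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

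\bibitem{GKP} S.~Gun, B.~Kumar, and B.~Paul, \emph{The first simultaneous sign change and non-vanishing of Hecke eigenvalues of newforms}, J. Number Theory \textbf{200} (2019).

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KLSW} E.~Kowalski, Y.-K. Lau, K.~Soundararajan, and J.~Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010).

\bibitem{LOT} R.~J. Lemke Oliver and J.~Thorner, \emph{Effective log-free zero density estimates for automorphic $L$-functions and the Sato-Tate conjecture}, Int. Math. Res. Not. (2019).

\bibitem{Linnik} Yu.~V. Linnik, \emph{A remark on the least quadratic non-residue}, C. R. (Doklady) Acad. Sci. URSS \textbf{36} (1942).

\bibitem{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

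\bibitem{MP} A.~Malik and N.~Prabhu, \emph{Equidistribution of $\alpha p^\theta$ with a Chebotarev condition and applications to extremal primes}, preprint, 2020.

\bibitem{Matomaki} K.~Matom\"aki, \emph{On signs of Fourier coefficients of cusp forms}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012).

\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978).

\bibitem{MMS} M.~R. Murty, V.~K. Murty, and N.~Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988).

\bibitem{NT} J.~Newton and J.~A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021).

\bibitem{OpenAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Ram} D.~Ramakrishnan, \emph{Modularity of the Rankin-Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000).

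\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem{Serre81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981); see also the notes to this paper in \emph{\OE uvres}, vol.~III.

\bibitem{Sono} K.~Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem{Thorner} J.~Thorner, \emph{Effective forms of the Sato-Tate conjecture}, Res. Math. Sci. \textbf{8} (2021).

\bibitem{TZ} J.~Thorner and A.~Zaman, \emph{An unconditional $\GL(n)$ large sieve}, Adv. Math. \textbf{378} (2021).

\bibitem{ERH} \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint, arXiv:2612.28560.

\end{thebibliography}

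\end{document}
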